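\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathbf z}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{{\bf A Congruence for Links of Prime Ideals}
\footnotetext{2020 {\em Mathematics Subject Classification}.
Primary 13C40; Secondary 13A30, 13H10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Corso, Polini and Vasconcelos proved that, with few exceptions,
a link of a prime ideal has reduction number one. We derive their theorem
from a single congruence, which uses only that the relations on a regular
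sequence have their coefficients in the ideal it generates.
\end{abstract}

\section{Introduction}

Let $\p$ be a prime ideal of codimension $g$ in a Noetherian ring $R$, and
let $J\subset\p$ be generated by a regular sequence $\z=z_1,\ldots,z_g$.
The ideal $I=J:\p$ is called a {\em link} of $\p$. One says that $J$ is a
{\em reduction} of $I$ if $I^{r+1}=JI^r$ for some $r$, and calls the
smallest such $r$ the {\em reduction number}. An ideal with a reduction
generated by a regular sequence is {\em equimultiple}.

The theorem of Corso, Polini and Vasconcelos \cite[Theorem 2.1]{CPV}
concerns a Cohen--Macaulay ring $R$ with $R_\p$ Gorenstein. It says that
$I^2=JI$ if $R_\p$ is not regular, or if two of the $z_i$ belong to the
symbolic square $\p^{(2)}$. From it they obtain many Cohen--Macaulay
associated graded rings and Rees algebras. Their proof passes to the local
case through the associated primes of $JI$, and then combines a length
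formula, Koszul homology, the canonical module and Northcott ideals.

More elementary proofs followed. Corso and Polini \cite[Section 2]{CP}
removed the Gorenstein hypothesis when $R_\p$ is not regular. After the same
passage to a local ring $(R,\m)$, they prove $\m I=\m J$ by reducing a
proposition on products of ideals to the case of one regular element. They
finish by comparing coefficients with respect to $\z$. The local theory,
which also draws on \cite{CHV}, is summarized in \cite[Theorem 1.1]{GS}.
That paper refers to \cite{GH} for a further simple proof of the local
statement, which we have not been able to consult.

The closest argument we know is that of Wang
\cite[Lemma 3.4, Theorem 4.2]{W}, who treats unmixed radical ideals in
Noetherian rings. To show $\p I=\p J$, he expands $ax$ and $ay$ in terms of
$\z$, for $a\in I$ and $x,y\in\p$, eliminates $z_1$ between the two
equations, and cancels $a$. The cancellation has to be prepared: the
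generators $a$ of $I$ are chosen by prime avoidance so that, in $R_\p$, each
forms a regular sequence with any $g-1$ of the $z_i$. A second comparison
of coefficients then gives $I^2=JI$.

The proof below keeps from \cite{CP} and \cite{W} the intermediate goal
$\p I=\p J$ and the final comparison of coefficients. Our observation is
that the congruence behind that final comparison also proves the
intermediate goal, for every $a\in I$. The separate first argument can
therefore be deleted. No associated primes, prime avoidance, permutation of
regular sequences or cancellation remain. Section 2 gives this proof.
Section 3 deduces the results of \cite{CPV} on blowup algebras by standard
methods.

\section{Reduction Number One}

The following statement contains \cite[Theorem 2.1]{CPV}. As in \cite{W},
there is no Cohen--Macaulay or Gorenstein hypothesis.

\begin{Theorem}\label{link}
Let $R$ be a Noetherian ring, $\p$ a prime ideal of codimension $g$, and
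$\z=z_1,\ldots,z_g$ a regular sequence in $\p$. Put $J=(\z)$ and $I=J:\p$.
Assume that
\begin{itemize}
\item[{\rm (a)}] $R_\p$ is not regular, or
\item[{\rm (b)}] two of the $z_i$ belong to $\p^{(2)}$.
\end{itemize}
Then $I^2=JI$, and $I$ is equimultiple with reduction number one.
\end{Theorem}

We first record the two standard facts through which the hypotheses enter.

\subsection*{Relations on a regular sequence}

\begin{itemize}
\item[(R)] {\em If $\sum r_iz_i=0$, then every $r_i$ belongs to $J$.}
\end{itemize}
Indeed, regularity gives $r_g=\sum_{i<g}s_iz_i$. Hence
$\sum_{i<g}(r_i+s_iz_g)z_i=0$, and induction on $g$ applies.

\subsection*{Generators of the maximal ideal}

\begin{itemize}
\item[(G)] {\em The ideal $\p R_\p$ cannot be generated by $g$ elements that
include all the $z_i$ with at most one exception.}
\end{itemize}
Since $\dim R_\p=g$, such elements would form a regular system of
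parameters of $R_\p$. This contradicts (a). It also contradicts (b), since
no member of a regular system of parameters lies in $\p^2R_\p$.

\bigskip

\noindent{\bf Proof of Theorem~\ref{link}.}
We have $I\subset\p$, since otherwise $\p R_\p=JR_\p$, contrary to (G).
Fix $a\in I$. For each $x\in\p$ we have $ax\in J$, so we may write
\begin{equation}\label{expand}
ax=c_1(x)z_1+\cdots+c_g(x)z_g .
\end{equation}
Applying (R) to the relation $y(ax)-x(ay)=0$ gives
\begin{equation}\label{swap}
y\,c_i(x)\equiv x\,c_i(y)\pmod J
\qquad\text{for all } x,y\in\p \text{ and all } i.
\end{equation}

Every $c_i(x)$ lies in $\p$. For if $c_i(x)$ were a unit of $R_\p$, then
(\ref{swap}), with $y$ running through $\p$, would show that
$x,z_1,\ldots,z_g$ generate $\p R_\p$. By (\ref{expand}) we could omit
$z_i$ from this list, contrary to (G).

Now let $b\in I$. For every $x\in\p$, (\ref{swap}) gives
\[
x\,c_i(b)\equiv b\,c_i(x)\equiv 0\pmod J,
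\]
because $I\p\subset J$. Thus $c_i(b)\in J:\p=I$, and
$ab=\sum c_i(b)z_i\in JI$. As $J\subset I$, this proves $I^2=JI$.
The reduction number is not zero, since $\p$ is minimal over $J$ and
therefore $J:\p\ne J$. \QED

\begin{Remark}{\rm
When $g=1$, the map $c_1$ is multiplication by the fraction $a/z_1$. The
middle paragraph of the proof is then the classical argument that an element
of $\p^{-1}$ maps $\p$ into itself unless $\p R_\p$ is principal.
Congruence (\ref{swap}) carries that argument to any codimension.
}\end{Remark}

\begin{Remark}{\rm
The proof of $I^2=JI$ uses nothing except (R) and (G). It is therefore
valid in any commutative ring, for any sequence in $\p$ that satisfies (G)
and is independent in the sense of Lech \cite{L}, which is condition (R).
The $z_i$ may even be nilpotent, as with $\z=X^2,Y^2$ in
$k[X,Y]/(X^4,Y^4)$.
}\end{Remark}

\section{Blowup Algebras}

We now recover \cite[Theorem 3.1]{CPV} and its corollary. The duality step
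is that of Peskine and Szpiro \cite{PS}, and the module $(I/J)[T](-1)$ below
also appears in \cite[Section 3]{CP}.

\begin{Theorem}\label{graded}
In the situation of {\rm Theorem~\ref{link}}, suppose that $(R,\m)$ is a
Gorenstein local ring and that $R/\p$ is Cohen--Macaulay. Then
$G=\gr_I(R)$ is Cohen--Macaulay.
\end{Theorem}

\demo
Let $d=\dim R$. The ring $A=R/J$ is Gorenstein of dimension $d-g$. In the
exact sequence
\[
0\longrightarrow \p/J\longrightarrow A\longrightarrow R/\p\longrightarrow 0
\]
the module $R/\p$ is maximal Cohen--Macaulay over $A$. So is $\p/J$, by the
depth lemma; it is nonzero by (G). For a maximal Cohen--Macaulay $A$-module
$M$, one has $\Ext^1_A(M,A)=0$, and $\Hom_A(M,A)$ is again maximal
Cohen--Macaulay \cite[Theorem 3.3.10]{BH}. Dualizing the sequence, we find
that
\[
I/J\simeq\Hom_A(R/\p,A)\qquad\text{and}\qquad R/I\simeq\Hom_A(\p/J,A)
\]
are Cohen--Macaulay of dimension $d-g$.

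Let $R[T]=R[T_1,\ldots,T_g]$ act on $G$, with $T_i$ acting as the class of
$z_i$ in $I/I^2$. Since $\z$ is a regular sequence, $\gr_J(R)=(R/J)[T]$
\cite[Theorem 1.1.8]{BH}. By Theorem~\ref{link}, $I^{n+1}=IJ^n$ for all
$n\ge0$. Hence $G$ has the submodule $\bigoplus_{n\ge0}J^n/IJ^n=(R/I)[T]$,
with quotient $\bigoplus_{n\ge1}IJ^{n-1}/J^n=(I/J)[T](-1)$:
\begin{equation}\label{ses}
0\longrightarrow (R/I)[T]\longrightarrow G\longrightarrow
(I/J)[T](-1)\longrightarrow 0 .
\end{equation}
Both ends are Cohen--Macaulay $R[T]$-modules of dimension $d$, and
therefore so is $G$. \QED

\begin{Corollary}\label{rees}
In {\rm Theorem~\ref{graded}}, assume $g\ge1$. Then the Rees algebra
$R[It]$ is Cohen--Macaulay if and only if $g\ge2$.
\end{Corollary}

\demo
Put $\mathfrak M=(\m,T)$. We use the criterion of Trung and Ikeda
\cite{TI}: for a proper ideal $I$ of positive height in a Cohen--Macaulay
local ring of dimension $d$, the algebra $R[It]$ is Cohen--Macaulay exactly
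when $G$ is Cohen--Macaulay and its top local cohomology module
$H^d_{\mathfrak M}(G)$ vanishes in all degrees $\ge0$.

If $N$ is a nonzero Cohen--Macaulay $R$-module of dimension $d-g$, then
\[
H^d_{\mathfrak M}(N[T])\simeq H^{d-g}_\m(N)\otimes_R
(T_1\cdots T_g)^{-1}R[T_1^{-1},\ldots,T_g^{-1}],
\]
whose highest nonzero degree is $-g$. The functor $H^d_{\mathfrak M}$ keeps
(\ref{ses}) exact, since all three terms are Cohen--Macaulay of dimension
$d$. So the highest nonzero degree of $H^d_{\mathfrak M}(G)$ is $1-g$, which
is negative precisely when $g\ge2$. \QED

\begin{Remark}{\rm
The hypothesis $d\ge2$ in \cite[Corollary 3.2]{CPV} should be read as
$g\ge2$, which is how that result is restated in \cite[Corollary C]{CP}.
For instance, $R=k[\![x,y,w]\!]/(x^2-y^3)$, $\p=(x,y)$ and $J=(y)$ satisfy
(a) with $d=2$ and $g=1$, so Corollary~\ref{rees} shows that $R[It]$ is not
Cohen--Macaulay.
}\end{Remark}

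\end{document}
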